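\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\lc}{/_{\ell}}

\title{Characterizing and counting subgroup perfect codes in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H\leq A\leq G$ be finite groups. Following Wang and Zhang, $A$ is a (total) perfect code of the pair $(G,H)$ if the left cosets of $H$ in $A$ form a (total) perfect code in some coset graph $\Cos(G,H,U)$. They showed that this amounts to the existence of a suitable transversal of $A$, found a necessary condition on double cosets, and asked what must be added to make that condition sufficient. We answer this question with no hypothesis on $G$, $A$ or $H$. The subgroup $A$ is a perfect code of $(G,H)$ if and only if an explicit parity condition holds and, for every $K\leq H$, the number of fixed points of $K$ on the cosets of $H$ in $G$ is the product of its numbers of fixed points on the cosets of $A$ in $G$ and of $H$ in $A$. We also give an exact formula for the number of coset graphs admitting the code, and settle the case of total perfect codes. Finally, we prove that the fixed point identities are independent: for every $H$, they can be made to fail on exactly any prescribed conjugation-invariant family of nontrivial subgroups.
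\end{abstract}

\section{Introduction}

Groups, graphs and the sets on which groups act are finite throughout, and graphs are simple and undirected. A set $C$ of vertices of a graph $\Gamma$ is a \emph{perfect code} in $\Gamma$ if the closed neighbourhoods of its members partition the vertex set, and a \emph{total perfect code} if their open neighbourhoods do. Perfect codes in graphs go back to Biggs \cite{Big}. In a Hamming graph they are the perfect single-error-correcting codes of coding theory.

Linear codes are subgroups, and Hamming graphs are Cayley graphs. This led Huang, Xia and Zhou \cite{HXZ} to call a subgroup $A$ of a group $G$ a \emph{perfect code of $G$} if it is a perfect code in some Cayley graph on $G$. Such subgroups are now well understood. Chen, Wang and Xia \cite[Theorem 1.2]{CWX} proved that $A$ is a perfect code of $G$ if and only if, for every $x\in G$ such that $x^2\in A$ and $|A:A\cap x^{-1}Ax|$ is odd, the coset $xA$ contains an element $y$ with $y^2=1$; see also \cite{ZZ}. Subgroups of odd order or odd index are perfect codes \cite{ZZ}, and all subgroups of $G$ are perfect codes exactly when $G$ has no element of order $4$ \cite{MWWZ}. Zhang \cite{Zh} reduced the general question to a Sylow $2$-subgroup of $A$.

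Wang and Zhang \cite{WZ} carried the notion over to vertex-transitive graphs. For $H\leq A\leq G$, they call $A$ a \emph{(total) perfect code of the pair $(G,H)$} if the set $A\lc H$ of left cosets of $H$ in $A$ is a (total) perfect code in some coset graph $\Cos(G,H,U)$. Their main result \cite[Theorem 3.1]{WZ} says that $A$ is a perfect code of $(G,H)$ precisely when some left transversal $X$ of $A$ in $G$ satisfies $XH=HX^{-1}$. It remains to decide when such a transversal exists. They showed it to be necessary that, whenever $|A\{g,g^{-1}\}A|/|A|$ is odd, some element of $gA$ has its square in an $A$-conjugate of $H$. In \cite[Problem 5.1]{WZ} they asked whether this is sufficient and, if not, which conditions have to be added.

Xia, Zhang and Zhang \cite{XZZ} showed that it is not sufficient. Assuming that $H$ is a perfect code of $G$, they also proved that $X$ may be taken inverse-closed and sought separately in each set $A\{g,g^{-1}\}A$. Their criterion still asks for the existence of transversals. Abdollahi, Akhlaghi and Arezoomand \cite[Theorem C]{AAA} settled the case where $A$ is normal in $G$: then $A$ is a perfect code of $(G,H)$ if and only if $G=N_G(H)A$ and $N_A(H)/H$ is a perfect code of $N_G(H)/H$. To our knowledge, the problem has remained open when neither $A$ nor $H$ is normal in $G$.

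In this paper we solve it for all $H\leq A\leq G$. Write $\fix_{\Lambda}(K)$ for the number of points of a set $\Lambda$ fixed by every element of $K$. We prove in Theorem \ref{main} that $A$ is a perfect code of $(G,H)$ if and only if
\[
\fix_{G\lc H}(K)=\fix_{G\lc A}(K)\,\fix_{A\lc H}(K)\quad\text{for all }K\leq H
\]
and a parity condition holds for the elements $x$ with $x^2\in A$. For $H=1$ this is the theorem of Chen, Wang and Xia, and for normal $A$ it is that of Abdollahi, Akhlaghi and Arezoomand. The proof describes all coset graphs admitting the code. It yields a product formula for their number (Theorem \ref{count}), which can be evaluated in time polynomial in the number of vertices.

Section \ref{sec:pre} collects the facts on group actions that we need and reduces the problem to pairs of translates of the code. Section \ref{sec:pc} contains the characterization and the formula, together with versions for pairs of the results of \cite{MWWZ,ZZ} quoted above. In Section \ref{sec:tpc} we treat total perfect codes and count the transversals with $XH=HX^{-1}$. In Section \ref{sec:ep} we show that no conjugacy class of nontrivial subgroups $K$ can be left out of the criterion (Theorem \ref{sharp}), and that the parity condition does not reduce to the Cayley case in the manner of \cite{AAA}. We also apply the results to symmetric groups and state two problems.

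\section{Preliminaries}
\label{sec:pre}

Groups act on the left, and $K^g=g^{-1}Kg$. Let $\Lambda$ be a $B$-set and $K\leq B$. An orbit has \emph{type} $K$ if it contains a point with stabilizer $K$. We denote the number of orbits of type $K$ by $m_\Lambda(K)$, and put $w(K)=|N_B(K):K|$. In an orbit of type $K$, the points with stabilizer $K$ are permuted regularly by $N_B(K)/K$. Hence there are $w(K)$ isomorphisms between any two orbits of type $K$, and the number of automorphisms of the $B$-set $\Lambda$ is
\begin{equation}\label{aut}
\prod_K m_\Lambda(K)!\;w(K)^{m_\Lambda(K)},
\end{equation}
where $K$ runs over the subgroups of $B$ up to conjugacy. The following is due to Burnside \cite[Chapter XII]{Bur}.

\begin{pro}\label{marks}
The matrix $(\fix_{B\lc J}(K))$, where $J$ and $K$ run over the subgroups of a group $B$ up to conjugacy, is invertible over $\mathbb{Q}$. In particular, two $B$-sets are isomorphic if and only if each subgroup of $B$ fixes equally many points in both.
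\end{pro}

Now let $B\leq E$ with $|E:B|\leq2$. An \emph{extension} of $\Lambda$ to $E$ is an action of $E$ on the same set which restricts to the given action of $B$. We call $\Lambda$ \emph{$E$-stable} if $m_\Lambda(K^e)=m_\Lambda(K)$ for all $K\leq B$ and $e\in E$. For $K\leq B$, let $t(K)$ be the number of involutions of $N_E(K)/K$ outside $N_B(K)/K$. We say that $K$ is \emph{obstructed} in $(E,B)$ if $N_E(K)\not\leq B$ and $t(K)=0$. Writing $m=m_\Lambda(K)$, and with $0^0=1$, we put
\begin{equation}\label{f}
f(K)=
\begin{cases}
m!\;w(K)^m & \text{if } N_E(K)\leq B,\\[2mm]
\displaystyle\sum_{j=0}^{\lfloor m/2\rfloor}\frac{m!}{2^j\,j!\,(m-2j)!}\;w(K)^j\,t(K)^{m-2j} & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{ext}
Let $|E:B|=2$ and let $\Lambda$ be a $B$-set. Then $\Lambda$ extends to $E$ if and only if it is $E$-stable and $m_\Lambda(K)$ is even for every obstructed $K$. If $\Lambda$ is $E$-stable, then it has exactly $\prod_K f(K)$ extensions, where $K$ runs over the subgroups of $B$ up to conjugacy in $E$.
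\end{lem}
\begin{proof}
Fix $e\in E\setminus B$. In any extension, $e$ maps the $B$-orbits of type $K$ bijectively to those of type $eKe^{-1}$. So stability is necessary, and we assume it from now on. Every $E$-orbit of an extension consists of one or two $B$-orbits. To give an extension is therefore to partition the $B$-orbits into singletons and pairs, and to give a transitive extension on each part. Let $O$ be a $B$-orbit and let $u\in O$ have stabilizer $K$.

In an extension of $O$, the stabilizer $L$ of $u$ satisfies $L\cap B=K$ and $|L:K|=2$. Conversely, each such $L\leq E$ comes from a unique extension, obtained through the isomorphism of $B$-sets $O\to E\lc L$, $bu\mapsto bL$. Thus $O$ has $t(K)$ extensions.

Let $O'$ be another $B$-orbit. In a transitive extension of $O\cup O'$, the stabilizer of $u$ is $K$, and $v=eu$ is a point of $O'$ whose stabilizer in $B$ is $eKe^{-1}$. Conversely, each such $v$ comes from a unique transitive extension, obtained through the isomorphism of $B$-sets
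\[
E\lc K\to O\cup O',\qquad bK\mapsto bu,\quad beK\mapsto bv\quad(b\in B).
\]
Thus $O\cup O'$ has $w(K)$ transitive extensions if $O'$ has type $eKe^{-1}$, and none otherwise.

If $N_E(K)\leq B$, then $t(K)=0$ and $eKe^{-1}$ is not conjugate to $K$ in $B$. The $m$ orbits of type $K$ must be paired with the $m$ orbits of type $eKe^{-1}$, which gives $m!\,w(K)^m$ choices. If $N_E(K)\not\leq B$, then the two types coincide, and the term with index $j$ in \eqref{f} counts the choices with $j$ pairs and $m-2j$ singletons. This proves the formula. Finally, $f(K)=0$ exactly when $K$ is obstructed and $m$ is odd.
\end{proof}

The next lemma detects a failure to extend inside a smaller group.

\begin{lem}\label{sylow}
Let $|E:B|=2$ and let $\Lambda$ be an $E$-stable $B$-set which does not extend to $E$. Then there exist the stabilizer $K$ in $B$ of a point of $\Lambda$ and a subgroup $P$ with $K\trianglelefteq P\leq E$, such that $P/K$ is a $2$-group and the $(P\cap B)$-set $\Lambda$ does not extend to $P$.
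\end{lem}
\begin{proof}
Choose one orbit of each obstructed type that occurs an odd number of times, and let $\Lambda_0$ be the union of the chosen orbits. The $B$-conjugacy class of an obstructed subgroup is invariant under $E$. So by Lemma \ref{ext}, $\Lambda_0$ is nonempty and $\Lambda\setminus\Lambda_0$ extends to $E$. Let $K$ have largest order among the stabilizers of points of $\Lambda_0$. Let $P/K$ be a Sylow $2$-subgroup of $N_E(K)/K$, and put $R=P\cap B$. As $|N_E(K):N_B(K)|=2$, we have $|P:R|=2$ and $|N_B(K):R|$ is odd. Moreover, $K$ is obstructed in $(P,R)$.

By the choice of $K$, the points of $\Lambda_0$ fixed by $K$ have stabilizer exactly $K$, and so form one regular orbit of $N_B(K)/K$. Since $K\trianglelefteq R$, the number of $R$-orbits of type $K$ in $\Lambda_0$ is the odd number $|N_B(K):R|$. The number of such orbits in $\Lambda\setminus\Lambda_0$ is even by Lemma \ref{ext}, because this set extends to $P$. Hence their number in $\Lambda$ is odd, and the $R$-set $\Lambda$ does not extend to $P$.
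\end{proof}

We turn to coset graphs. Let $H\leq G$, and let $U\subseteq G\setminus H$ be an inverse-closed union of double cosets of $H$. The \emph{coset graph} $\Cos(G,H,U)$ has vertex set $G\lc H$, with $g_1H$ adjacent to $g_2H$ when $g_1^{-1}g_2\in U$. Every graph on $G\lc H$ invariant under $G$ arises in this way from a unique $U$.

Given $H\leq A\leq G$, we always write $\Delta=A\lc H$. The translates $g\Delta$, $g\in G$, partition $G\lc H$ and are called \emph{blocks}. The group $G$ acts on them as it does on $G\lc A$. For $x\in G$, put
\[
B_x=A\cap A^x,\qquad K_x=H\cap A^x.
\]
Thus $B_x$ is the intersection of the stabilizers of $\Delta$ and $x^{-1}\Delta$, and $K_x$ is the stabilizer in $B_x$ of the point $H$. Let $E_x$ be the stabilizer in $G$ of the unordered pair $\{\Delta,x^{-1}\Delta\}$.

\begin{defi}
An element $x\in G$ is \emph{balanced} if $H\cap A^x=H^x\cap A$. The \emph{multiplicity} $\mu(x)$ of $x$ is the number of $B_x$-orbits of type $K_x$ in $\Delta$, that is,
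\[
\mu(x)=\frac{|\{a\in A\mid H^a\cap A^x=H\cap A^x\}|}{|H|\,|N_{B_x}(K_x):K_x|}.
\]
\end{defi}

Let $x\in G\setminus A$. The elements interchanging $\Delta$ and $x^{-1}\Delta$ are those of $x^{-1}A\cap Ax$, and their squares lie in $A$. Such elements exist if and only if $AxA=Ax^{-1}A$. Hence we may choose $x_1,\ldots,x_k$ so that $G\setminus A$ is the disjoint union of the sets $A\{x_i,x_i^{-1}\}A$, with $x_i^2\in A$ whenever $Ax_iA=Ax_i^{-1}A$. We call $x_1,\ldots,x_k$ a \emph{standard system}. Then $|E_{x_i}:B_{x_i}|$ is $2$ if $x_i^2\in A$ and is $1$ otherwise. Every $x\in G\setminus A$ with $x^2\in A$ belongs to some standard system.

\begin{lem}\label{swap}
Let $x\in G\setminus A$ with $x^2\in A$. Then $E_x\setminus B_x=\{y\in xA\mid y^2\in A\}$. For every $y$ in this set we have $B_y=B_x$, $E_y=E_x$, $K_y=K_x$ and $\mu(y)=\mu(x)$. Moreover, $y$ is balanced if and only if it normalizes $K_x$, and $y^2\in H$ if and only if $y^2\in K_x$.
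\end{lem}
\begin{proof}
Both sets consist of the elements interchanging $\Delta$ and $x\Delta=x^{-1}\Delta$. For such an element $y$ we have $y^{-1}\Delta=x^{-1}\Delta$ and $A^y=A^x$, which gives the four equalities. The last assertions follow from $K_x^y=H^y\cap A^{y^2}=H^y\cap A$ and $y^2\in B_x$.
\end{proof}

The following reduction rests on the familiar connection between perfect codes and coverings of complete graphs; see \cite{Lee}. The sets $A\{g,g^{-1}\}A$ are also treated one at a time in \cite{CWX,WZ,XZZ,ZZ}.

\begin{lem}\label{local}
Let $x_1,\ldots,x_k$ be a standard system. The coset graphs on $G\lc H$ admitting $\Delta$ as a perfect code correspond bijectively to the $k$-tuples whose $i$-th entry is
\begin{enumerate}[\rm(i)]
\item an isomorphism of $B_{x_i}$-sets $\Delta\to x_i^{-1}\Delta$, if $x_i^2\notin A$;
\item an extension of the $B_{x_i}$-set $\Delta$ to $E_{x_i}$, if $x_i^2\in A$.
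\end{enumerate}
If such a graph exists, then $\Delta$ and $x^{-1}\Delta$ are isomorphic $B_x$-sets for all $x\in G$.
\end{lem}
\begin{proof}
If $\Delta$ is a perfect code in a $G$-invariant graph, then so is every block. Hence $\Delta$ is a perfect code if and only if no block contains an edge and the edges between any two distinct blocks form a perfect matching. For $x\notin A$, the $B_x$-invariant perfect matchings between $\Delta$ and $x^{-1}\Delta$ are the sets $\{\{u,\varphi(u)\}\mid u\in\Delta\}$, where $\varphi\colon\Delta\to x^{-1}\Delta$ is an isomorphism of $B_x$-sets. This gives the last assertion.

The pairs $\{\Delta,x_i^{-1}\Delta\}$ represent the orbits of $G$ on unordered pairs of distinct blocks. So each graph in question is obtained exactly once by choosing an $E_{x_i}$-invariant perfect matching between $\Delta$ and $x_i^{-1}\Delta$ for every $i$, and taking all translates of these matchings. If $x_i^2\notin A$, then $E_{x_i}=B_{x_i}$ and we obtain (i).

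Suppose that $x=x_i$ satisfies $x^2\in A$. Given an $E_x$-invariant matching, identify each of its edges with its end in $\Delta$. The action of $E_x$ on the edges then becomes an extension $*$ of $\Delta$, with $e*u=e\varphi(u)$ for $e\in E_x\setminus B_x$. Conversely, given an extension $*$, define a bijection $\varphi\colon\Delta\to x^{-1}\Delta$ by $\varphi(u)=e^{-1}(e*u)$. Replacing $e$ by $be$ with $b\in B_x$ does not change this expression, so $\varphi$ is independent of $e\in E_x\setminus B_x$. Computing with $eb^{-1}$ and with $e^{-1}$ in place of $e$, we find that
\[
\varphi(bu)=b\varphi(u)\quad\text{and}\quad\varphi(e*u)=eu.
\]
Thus the matching is $B_x$-invariant, and $e$ maps its edge $\{u,\varphi(u)\}$ to its edge $\{e*u,\varphi(e*u)\}$. The two constructions are mutually inverse, which gives (ii).
\end{proof}

The isomorphism condition for all pairs of blocks can be expressed through the subgroups of $H$ alone.

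\begin{lem}\label{stable}
For $H\leq A\leq G$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\fix_{G\lc H}(K)=\fix_{G\lc A}(K)\fix_{\Delta}(K)$ for every $K\leq H$;
\item $\fix_\Delta(K)=\fix_\Delta(K^g)$ whenever $g\in G$ and both $K$ and $K^g$ are subgroups of $A$;
\item $\Delta$ and $x^{-1}\Delta$ are isomorphic $B_x$-sets for every $x\in G$.
\end{enumerate}
If they hold, then the $B_x$-set $\Delta$ is $E_x$-stable for every $x\in G\setminus A$ with $x^2\in A$.
\end{lem}
\begin{proof}
A subgroup $K$ stabilizes $g\Delta$ if and only if $K^g\leq A$, and then $\fix_{g\Delta}(K)=\fix_\Delta(K^g)$. So (ii) says that each subgroup of $G$ fixes equally many points in all the blocks that it stabilizes. By Proposition \ref{marks}, this is equivalent to (iii).

Let $K\leq G$ stabilize exactly $r=\fix_{G\lc A}(K)$ blocks, and let $n_1,\ldots,n_r$ be its numbers of fixed points in them. Then $\fix_{G\lc H}(K)=n_1+\cdots+n_r$, so (ii) implies (i). Conversely, assume (i) and suppose that $n_j>0$. Then $K$ fixes a point $gH$ of the $j$-th block, so that $K^g\leq H$. Applying (i) to $K^g$ gives $n_1+\cdots+n_r=rn_j$. Thus every positive $n_j$ equals the mean of $n_1,\ldots,n_r$. This forces all $n_j$ to be equal, and (ii) follows.

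Finally, if $x^2\in A$, then $x$ normalizes $B_x$, and $x^{-1}$ maps the $B_x$-orbits of type $K$ in $\Delta$ bijectively to those of type $K^x$ in $x^{-1}\Delta$. By (iii), $m_\Delta(K)=m_\Delta(K^x)$.
\end{proof}

\begin{rem}
When $A$ is a Sylow subgroup, condition (ii) says that $\Delta$ is stable under the fusion system of $G$ on $A$. Sets with this property are studied in \cite{Reeh}.
\end{rem}

\section{Subgroup perfect codes of an arbitrary pair}
\label{sec:pc}

We begin with the main result, which answers the second question in \cite[Problem 5.1]{WZ}.

\begin{theorem}\label{main}
Let $H\leq A\leq G$. Then $A$ is a perfect code of $(G,H)$ if and only if both of the following hold:
\begin{itemize}
\item[\rm(F)] $\fix_{G\lc H}(K)=\fix_{G\lc A}(K)\fix_{A\lc H}(K)$ for every $K\leq H$;
\item[\rm(P)] for every balanced $x\in G$ such that $x^2\in A$ and $\mu(x)$ is odd, the coset $xA$ contains a balanced element $y$ with $y^2\in H$.
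\end{itemize}
\end{theorem}
\begin{proof}
$\Rightarrow$) Condition (F) follows from Lemmas \ref{local} and \ref{stable}. Let $x$ be balanced, with $x^2\in A$ and $\mu(x)$ odd. If $x\in A$, take $y=1$. Otherwise $x$ belongs to a standard system, so the $B_x$-set $\Delta$ extends to $E_x$ by Lemma \ref{local}. Since $m_\Delta(K_x)=\mu(x)$ is odd, Lemma \ref{ext} shows that $K_x$ is not obstructed in $(E_x,B_x)$. But $x$ normalizes $K_x$ by Lemma \ref{swap}, and hence $t(K_x)>0$. So some $y\in E_x\setminus B_x$ normalizes $K_x$ and satisfies $y^2\in K_x$. By Lemma \ref{swap}, $y$ is a balanced element of $xA$ with $y^2\in H$.

$\Leftarrow$) Assume (F), and suppose that $A$ is not a perfect code of $(G,H)$. We show that (P) fails. By Lemma \ref{stable}, the isomorphisms in Lemma \ref{local}(i) exist. Hence there is $x\in G\setminus A$ with $x^2\in A$ such that the $B_x$-set $\Delta$ does not extend to $E_x$. This set is $E_x$-stable by Lemma \ref{stable}. So Lemma \ref{ext} gives a subgroup $K$ which is obstructed in $(E_x,B_x)$ and has $m_\Delta(K)$ odd.

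In particular, $K$ is the stabilizer in $B_x$ of a point $aH$ with $a\in A$. Conjugation by $a$ carries $B_x$, $E_x$ and $K$ to $B_{x^a}$, $E_{x^a}$ and $K_{x^a}$, and $a$ stabilizes $\Delta$. Replacing $x$ by $x^a$, we may thus assume that $K=K_x$. Since $K$ is obstructed, it is normalized by an element of $E_x\setminus B_x$, and by Lemma \ref{swap} we may take $x$ to be this element. Then $x$ is balanced and $\mu(x)=m_\Delta(K)$ is odd. By Lemma \ref{swap} again, a balanced $y\in xA$ with $y^2\in H$ would give an involution $yK$ of $N_{E_x}(K)/K$ outside $N_{B_x}(K)/K$. As $t(K)=0$, there is no such $y$.
\end{proof}

\begin{rem}
If $H=1$, then (F) is trivial, every element is balanced and $\mu(x)=|A:A\cap A^x|$. So Theorem \ref{main} becomes the criterion of \cite{CWX}. If $A\trianglelefteq G$, then $B_x=A$ and $\mu(x)=1$ for all $x$, and the balanced elements are those of $N_G(H)$. By Lemma \ref{stable}(iii), (F) then says that $G=N_G(H)A$, and we recover \cite[Corollary D]{AAA}.
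\end{rem}

Let $\nu(G,H,A)$ be the number of sets $U$ for which $A\lc H$ is a perfect code in $\Cos(G,H,U)$. The proofs of Lemmas \ref{ext} and \ref{local} construct all of these graphs, and their number is as follows.

\begin{theorem}\label{count}
Let $H\leq A\leq G$, and let $x_1,\ldots,x_k$ be a standard system. If {\rm(F)} fails, then $\nu(G,H,A)=0$. If {\rm(F)} holds, then
\[
\nu(G,H,A)=\prod_{i=1}^{k}\prod_{K}f_i(K),
\]
where $K$ runs over the subgroups of $B_{x_i}$ up to conjugacy in $E_{x_i}$, and $f_i$ is the function \eqref{f} for $(E,B,\Lambda)=(E_{x_i},B_{x_i},\Delta)$.
\end{theorem}
\begin{proof}
The first assertion is part of Theorem \ref{main}. Assume (F), and count the tuples in Lemma \ref{local}. If $x_i^2\notin A$, then $E_{x_i}=B_{x_i}$, and $x_i^{-1}\Delta$ is isomorphic to $\Delta$ by Lemma \ref{stable}. The number of isomorphisms is then \eqref{aut}, which equals $\prod_Kf_i(K)$. If $x_i^2\in A$, then the number of extensions is $\prod_Kf_i(K)$ by Lemmas \ref{ext} and \ref{stable}.
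\end{proof}

\begin{rem}
Suppose that we are given $\Delta$ and generators of $G$ as permutations of $G\lc H$. Then $\nu(G,H,A)$ can be computed in polynomial time. Indeed, the groups $B=B_{x_i}$, $E=E_{x_i}$ and the stabilizers of points in $B$ are found by taking stabilizers of points, blocks and pairs of blocks. They can therefore be computed and compared in polynomial time \cite[Chapter 4]{Ser}. This tests (F) in the form of Lemma \ref{stable}(iii), since two $B$-sets are isomorphic exactly when each subgroup is the stabilizer of equally many points in both. Next, $f_i(K)=1$ unless $K$ is the stabilizer in $B$ of a point $u\in\Delta$. In that case $N_E(K)/K$ acts regularly on the points with stabilizer $K$ in the orbit $Eu$, and $w(K)$, $t(K)$ and the relevant case of \eqref{f} are read off from this action.
\end{rem}

Theorem \ref{main} takes a particularly simple form when $H$ is normal in $A$.

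\begin{coro}\label{normal}
Let $H\trianglelefteq A\leq G$. Then $A$ is a perfect code of $(G,H)$ if and only if $H^g\cap A\leq H$ for all $g\in G$ and, for every $x\in G$ such that $x^2\in A$ and $|A:H(A\cap A^x)|$ is odd, there is $y\in xA$ with $y^2\in H$.
\end{coro}
\begin{proof}
A subgroup of $A$ fixes every point of $\Delta$ if it lies in $H$, and none otherwise. By Lemma \ref{stable}(ii), (F) is thus equivalent to $H^g\cap A\leq H$ for all $g\in G$. When this holds, $H^x\cap A=H\cap H^x=H\cap A^x$ for all $x$, so every element is balanced. Finally, all $B_x$-orbits in $\Delta$ have type $K_x$, and so $\mu(x)=|A:HB_x|$.
\end{proof}

In particular, if $H$ is not normal in $G$ and $A\leq N_G(H)$ contains every conjugate of $H$, then $A$ is not a perfect code of $(G,H)$. This was proved in \cite[Proposition 1.7]{XZZ} under the further assumption that $H$ is a perfect code of $G$.

The next theorem gives cases in which (P) follows from (F). For $H=1$ it contains the results of \cite{ZZ} on subgroups of odd order and of odd index.

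\begin{theorem}\label{auto}
Let $H\leq A\leq G$, and suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item no involution of $A$ is a square in $G$, as is the case when $|A|$ is odd;
\item $|G:A|$ is odd and $H$ is a $2$-group;
\item $G$ is solvable and $A$ is a Hall subgroup of $G$.
\end{enumerate}
Then $A$ is a perfect code of $(G,H)$ if and only if {\rm(F)} holds. In particular, this equivalence is valid whenever $A$ is a Sylow subgroup of $G$.
\end{theorem}
\begin{proof}
Assume (F), and let $x\in G\setminus A$ with $x^2\in A$. By Lemmas \ref{local} and \ref{stable}, it is enough to show that the $E_x$-stable $B_x$-set $\Delta$ extends to $E_x$.

Suppose that (i) holds, and let $K\leq B_x$ be normalized by some $y\in E_x\setminus B_x$. Replacing $y$ by an odd power, we may assume that it is a $2$-element. If $y^2\neq1$, then $\langle y^2\rangle\leq A$ contains an involution which is a square in $G$. So $y^2=1$. Thus no subgroup is obstructed, and Lemma \ref{ext} applies.

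Suppose that (ii) or (iii) holds. By (i) we may assume that $|A|$ is even. If $\Delta$ does not extend, take $K$ and $P$ as in Lemma \ref{sylow}, and note that $K$ is conjugate to a subgroup of $H$. In case (ii), $P$ is a $2$-group. In case (iii), every prime dividing $|P|$ divides $|A|$. By Sylow's theorem or Hall's theorem, respectively, $P\leq A^g$ for some $g\in G$. Then $P$ acts on $g^{-1}\Delta$. Since $P\cap B_x\leq B_g$, Lemma \ref{stable}(iii) shows that $\Delta$ and $g^{-1}\Delta$ are isomorphic $(P\cap B_x)$-sets. So the $(P\cap B_x)$-set $\Delta$ extends to $P$, contrary to the choice of $P$.
\end{proof}

Recall that a subgroup $K$ of $G$ is \emph{pronormal} if $K$ and $K^g$ are conjugate in $\langle K,K^g\rangle$ for every $g\in G$. The following is the analogue for pairs of the theorem of Ma, Walls, Wang and Zhou \cite{MWWZ}.

\begin{coro}\label{all}
A group $G$ has the property that $A$ is a perfect code of $(G,H)$ for all $H\leq A\leq G$ if and only if every subgroup of $G$ is pronormal and $G$ has no element of order $4$.
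\end{coro}
\begin{proof}
$\Rightarrow$) Given $H\leq G$ and $g\in G$, take $A=\langle H,H^g\rangle$. By Theorem \ref{main} and Lemma \ref{stable}(ii), $H^g$ fixes a point of $\Delta$, and hence is conjugate to $H$ in $A$. If $x\in G$ had order $4$, then (P) would fail at $x$ for $H=1$ and $A=\langle x^2\rangle$.

$\Leftarrow$) Subgroups of $A$ which are conjugate in $G$ are conjugate in $A$. So (F) holds by Lemma \ref{stable}, and Theorem \ref{auto}(i) applies.
\end{proof}

\section{Subgroup total perfect codes of an arbitrary pair}
\label{sec:tpc}

Wang and Zhang \cite[Lemma 2.4]{WZ} reduced total perfect codes to perfect codes. They also called $(A,H,X)$ a \emph{perfect triple} of $G$ if $X$ is a left transversal of $A$ in $G$ with $XH=HX^{-1}$, and proposed the study of these triples \cite[Section 5]{WZ}. A counting version of their reduction deals with both notions at once.

\begin{theorem}\label{total}
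Let $H\leq A\leq G$, and let $\iota$ be the number of involutions in $N_A(H)/H$. Then $A\lc H$ is a total perfect code in $\Cos(G,H,U)$ for exactly $\iota\,\nu(G,H,A)$ sets $U$, and $(A,H,X)$ is a perfect triple of $G$ for exactly
\[
(\iota+1)\,|H|^{|G:A|}\,\nu(G,H,A)
\]
sets $X$.
\end{theorem}
\begin{proof}
Let $\mathcal{T}$ be the family of inverse-closed unions $T$ of double cosets of $H$ which meet each left coset of $A$ in exactly one left coset of $H$. Since $A$ is itself an inverse-closed union of double cosets of $H$, the parts $T\setminus A$ and $T\cap A$ can be chosen independently.

The neighbours of the vertex $H$ in $\Cos(G,H,U)$ are the left cosets contained in $U$. By transitivity, $\Delta$ is a perfect code if and only if $H$ has no neighbour in $\Delta$ and exactly one in each other block. So there are $\nu(G,H,A)$ choices for $T\setminus A$. The choices for $T\cap A$ are the cosets $yH\subseteq A$ with $HyH=yH=Hy^{-1}$, that is, with $y\in N_A(H)$ and $y^2\in H$. There are $\iota+1$ of them, one being $H$.

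Similarly, $\Delta$ is a total perfect code in $\Cos(G,H,U)$ if and only if $U\in\mathcal{T}$, where now $U\cap A\neq H$. This gives the first number. A left transversal $X$ of $A$ satisfies $XH=HX^{-1}$ if and only if $XH\in\mathcal{T}$, and each member of $\mathcal{T}$ arises from $|H|^{|G:A|}$ transversals. This gives the second.
\end{proof}

Theorems \ref{main} and \ref{total} together give the following.

\begin{coro}
Let $H\leq A\leq G$. Then $A$ is a total perfect code of $(G,H)$ if and only if {\rm(F)} and {\rm(P)} hold and $|N_A(H):H|$ is even.
\end{coro}

\section{Examples and problems}
\label{sec:ep}

One might hope to test (F) on cyclic subgroups only, which would make it an identity of permutation characters, or on subgroups of prime power order only, in the spirit of \cite{Zh}. The identity in (F) always holds for $K=1$, and it depends only on the conjugacy class of $K$ in $H$. Our first construction shows that there is no further redundancy, whatever the group $H$ is.

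\begin{theorem}\label{sharp}
Let $H$ be a group, and let $\mathcal{S}$ be any set of nontrivial subgroups of $H$ which is closed under conjugation. Then there are groups $A$ and $G$ with $H\leq A\leq G$ such that
\begin{enumerate}[\rm(i)]
\item the identity in {\rm(F)} fails for $K\leq H$ if and only if $K\in\mathcal{S}$;
\item condition {\rm(P)} holds;
\item every left coset of $A$ in $G$ contains an element $y$ with $y^2=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\mathcal{S}$ is empty, take $G=A=H$. Otherwise let $L_1,\ldots,L_r$ represent the conjugacy classes in $\mathcal{S}$. By Proposition \ref{marks}, some rational combination of the fixed point functions of the transitive $L_i$-sets is $1$ at $L_i$ and $0$ at every proper subgroup. Clearing denominators and separating signs, we obtain $L_i$-sets $X_i$ and $Y_i$ such that $\fix_{X_i}(K)=\fix_{Y_i}(K)$ for all $K<L_i$, but not for $K=L_i$. Since $L_i\neq1$, we have $|X_i|=|Y_i|>0$.

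Let $W$ be the disjoint union of the $H$-sets induced from $X_1,\ldots,X_r$. As an $L_i$-set, $W$ contains a copy of $X_i$. Let $W_i$ be the $L_i$-set obtained from $W$ by replacing this copy with $Y_i$. Then $|W_i|=|W|$. By Proposition \ref{marks}, for $K\leq L_i$ the $K$-sets $W_i$ and $W$ are isomorphic if and only if $K\neq L_i$.

Let $\Xi$ be the disjoint union of $W$ and the $H$-sets induced from $W_1,\ldots,W_r$. It has an $H$-invariant partition into parts of equal size, namely $W$ and the translates $hW_i$ with $hL_i\in H\lc L_i$. The stabilizers $H_Z$ of the parts $Z\neq W$ are exactly the members of $\mathcal{S}$. Moreover, for every part $Z\neq W$ and every $K\leq H_Z$,
\begin{equation}\label{parts}
Z\cong W\text{ as $K$-sets}\iff K\neq H_Z.
\end{equation}

Let $G_0$ be the group of all permutations of $\Xi$ preserving the partition, let $A_0$ be the stabilizer in $G_0$ of the part $W$, and let $\rho\colon H\to A_0$ be the action of $H$. Put $G=G_0\times H$ and $A=A_0\times H$, and regard $H$ as a subgroup of $A$ through $h\mapsto(\rho(h),h)$. Each left coset of this subgroup contains a unique element $(c,1)$, so we may identify $G\lc H$ with $G_0$. Under this identification $h\in H$ acts by $c\mapsto\rho(h)c\rho(h)^{-1}$. The blocks are the sets $\Delta_Z=\{c\in G_0\mid cW=Z\}$, one for each part $Z$, and $\Delta=\Delta_W$. The stabilizer of $\Delta_Z$ in $H$ is $H_Z$.

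Let $Z\neq W$ be a part and let $K\leq H_Z$. A point $c\in\Delta_Z$ fixed by $K$ restricts to an isomorphism of $K$-sets $W\to Z$. Conversely, given such an isomorphism $\theta$, let $s\in G_0$ act as $\theta$ on $W$, as $\theta^{-1}$ on $Z$, and trivially elsewhere. Then $(s,1)$ centralizes $K$ and maps $\Delta$ to $\Delta_Z$. It follows from \eqref{parts} that
\begin{equation}\label{fixZ}
\fix_{\Delta_Z}(K)=
\begin{cases}
\fix_\Delta(K)&\text{if }K<H_Z,\\
0&\text{if }K=H_Z.
\end{cases}
\end{equation}
Since $\fix_\Delta(K)>0$ for all $K\leq H$, summing over the blocks stabilized by $K$ proves (i).

Let $x\in G\setminus A$ and write $x^{-1}\Delta=\Delta_Z$, so that $K_x=H_Z$. If $x$ were balanced, then $K_x$ would fix the point $x^{-1}H$ of $\Delta_Z$, contrary to \eqref{fixZ}. So all balanced elements lie in $A$, and (ii) holds. Finally, for every part $Z\neq W$ some involution of $G_0$ interchanges $W$ and $Z$, which proves (iii).
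\end{proof}

By (iii), these groups satisfy the necessary condition of Wang and Zhang recalled in the Introduction. So every nontrivial group $H$ occurs in a counterexample to its sufficiency; the first counterexamples were given in \cite{XZZ}.

The next two examples concern (P). The first shows that (P) cannot be replaced by conditions on Cayley graphs of the groups $N_G(K)/K$, as it can when $A$ is normal \cite{AAA}, even if all $K\leq A$ are used.

\begin{exam}
Let $G=\langle a,b\rangle\rtimes\langle x\rangle$, where $\langle a,b\rangle$ is a Klein four-group and $x$ has order $4$ and interchanges $a$ and $b$. Put $z=x^2$, $A=\langle a,z\rangle$ and $H=\langle a\rangle$. Then (F) holds and $N_A(K)/K$ is a perfect code of $N_G(K)/K$ for every $K\leq A$, but $A$ is not a perfect code of $(G,H)$.
\end{exam}
\begin{proof}
The conjugacy classes of $a$, $z$ and $az$ are $\{a,b\}$, $\{z\}$ and $\{az,bz\}$. So distinct elements of $A$ are not conjugate, and (F) holds by Lemma \ref{stable}. The set $\{1,b,xa,(xa)^{-1}\}$ is an inverse-closed left transversal of $A$ in $G$, and its image is one of $A/\langle z\rangle$ in $G/\langle z\rangle$. This deals with $K=1$ and $K=\langle z\rangle$. For the other subgroups $K$ of $A$, the group $N_G(K)=\langle a,b,z\rangle$ is elementary abelian, so every subgroup of $N_G(K)/K$ is a perfect code.

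On the other hand, $H\cap A^x=1=H^x\cap A$, and $B_x=\langle z\rangle$ is regular on $\Delta$. Thus $x$ is balanced and $\mu(x)=1$. The squares of the elements of $xA$ are $z$ and $abz$, neither of which lies in $H$. So (P) fails.
\end{proof}

The second shows that neither the hypothesis on $H$ in Theorem \ref{auto}(ii) nor solvability in Theorem \ref{auto}(iii) can be dropped.

\begin{exam}
Let $G=\Alt(7)$, $A=\Alt(6)$ and $H=\langle(1,2,3,4,5)\rangle$. Then $A$ is a Hall subgroup of odd index and (F) holds, but $A$ is not a perfect code of $(G,H)$.
\end{exam}
\begin{proof}
The nontrivial subgroups of $A$ fixing a point of $\Delta$ are those of order $5$, and they are conjugate in $A$. So (F) holds by Lemma \ref{stable}. The element $x=(2,3,5,4)(6,7)$ normalizes $H$ and satisfies $x^2\in A$, $B_x=\Alt(5)$ and $K_x=H$. Hence $x$ is balanced. Since $N_A(H)\leq B_x$, the points of $\Delta$ fixed by $H$ lie in one $B_x$-orbit, and $\mu(x)=1$. By Lemma \ref{swap}, a balanced $y\in xA$ with $y^2\in H$ would interchange $6$ and $7$ and normalize $H$. It would therefore induce on $\{1,\ldots,5\}$ an odd permutation normalizing $H$, which must be a $4$-cycle. This contradicts $y^2\in H$, so (P) fails.
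\end{proof}

For $m<n$, regard $S_m$ as the pointwise stabilizer of $\{m+1,\ldots,n\}$ in $S_n$. Wang and Zhang \cite[Proposition 5.6]{WZ} proved that $S_{n-1}$ is a perfect code of $(S_n,S_3)$ for $n\geq5$, and this was extended to $S_m$ and $(S_n,S_\ell)$ with $\ell<m<n$ in \cite[Proposition 1.8]{XZZ}. In fact the vertex stabilizer may be arbitrary.

\begin{pro}\label{symm}
If $m<n$, then $S_m$ is a perfect code of $(S_n,H)$ for every $H\leq S_m$.
\end{pro}
\begin{proof}
Subgroups of $A=S_m$ which are conjugate in $S_n$ are conjugate in $S_m$, because a bijection between their supports extends to an element of $S_m$. So (F) holds. Let $x\in S_n\setminus A$ with $x^2\in A$, and put $T=\{m+1,\ldots,n\}$. Then $x$ preserves $T\cup xT$, and $x^2$ fixes this set pointwise. Let $y$ agree with $x$ on $T\cup xT$ and fix all other points. Then $y\in xA$ and $y^2=1$. As $B_x$ is the pointwise stabilizer of $T\cup xT$, it is centralized by $y$. So $y$ is balanced by Lemma \ref{swap}, and (P) holds.
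\end{proof}

\begin{exam}
Let $3\leq\ell\leq n-2$ and $d=n-1-\ell$. Let $s_j$ be the number of elements of order at most $2$ in $S_j$, with $s_0=1$. Then
\[
\nu(S_n,S_\ell,S_{n-1})=s_d\sum_{j=0}^{\lfloor d/2\rfloor}\frac{d!}{2^j\,j!\,(d-2j)!}\,\bigl((d-1)!\bigr)^j\,s_{d-1}^{\,d-2j}.
\]
For the pairs $(S_5,S_3)$, $(S_6,S_3)$ and $(S_7,S_3)$ considered in \cite[Section 5]{WZ}, this gives $1$, $4$ and $80$ coset graphs respectively.
\end{exam}
\begin{proof}
The transposition $x=(n-1,n)$ alone forms a standard system, with $B_x=S_{n-2}$ and $E_x=B_x\times\langle x\rangle$. We may identify $\Delta$ with the set of $d$-tuples of distinct elements of $\{1,\ldots,n-1\}$. The tuples avoiding $n-1$ form one $B_x$-orbit, of type $S_{\ell-1}$, and $t(S_{\ell-1})=s_d$. The others form $d$ orbits of type $S_\ell$, with $w(S_\ell)=(d-1)!$ and $t(S_\ell)=s_{d-1}$. Now apply Proposition \ref{symm} and Theorem \ref{count}.
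\end{proof}

Our method uses the facts that the translates of the code partition the vertex set and that any two of them are joined by a matching. It does not settle the following problems, in each of which one of these facts is lost. An \emph{$(r,s)$-regular set} is a set $C$ of vertices such that each vertex in $C$ has $r$ neighbours in $C$ and each other vertex has $s$ neighbours in $C$. The case $H\trianglelefteq A\trianglelefteq G$ of the first problem is \cite[Theorem B]{AAA}.

\begin{problem}
For arbitrary $H\leq A\leq G$ and $s\geq2$, find an analogue of Theorem \ref{main} which decides whether $A\lc H$ is an $(r,s)$-regular set in some coset graph on $G\lc H$.
\end{problem}

\begin{problem}
For a subgroup $A$ of $G$ not containing $H$, decide when $\{aH\mid a\in A\}$ is a perfect code in some coset graph on $G\lc H$.
\end{problem}

\end{document}
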